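\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Jordan form of random triangular matrices\\ with general entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strictly triangular $n\times n$ matrices over an arbitrary field, with i.i.d.\ entries that vanish with a probability strictly between $0$ and $1$. We prove that the $k$th largest Jordan block has size about $\gamma_kn$, where $\gamma_1>\gamma_2>\cdots>0$, and that the fluctuations are jointly Gaussian and nondegenerate. For uniform entries over a finite field, this is a theorem of Borodin.

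Over finite fields and over $\Q$, we estimate the decay of $\gamma_k$ and prove a central limit theorem for every block whose size tends to infinity. Over $\Q$, the corank is of order $\sqrt{\log n}$ and is concentrated on two values.
\end{abstract}

\section{Introduction}

Fix a field $\F$ and a random element $\xi$ of $\F$ with
\begin{equation}\label{cond}
0<\PP(\xi=0)<1.
\end{equation}
To avoid questions of measurability, we take $\xi$ to be discrete unless $\F$ is $\mathbb R$ or $\mathbb C$. Fill an infinite strictly lower triangular matrix with independent copies of $\xi$, and let $N_n$ be its top left $n\times n$ corner. Let $\lambda_1(n)\ge\lambda_2(n)\ge\cdots$ be the sizes of the Jordan blocks of $N_n$, followed by zeros.

\begin{theorem}\label{main}
There are constants $\gamma_1>\gamma_2>\cdots>0$ with sum $1$ such that the following hold.
\begin{enumerate}[(a)]
\item We have $\sup_{n,k}|\E\lambda_k(n)-\gamma_kn|<\infty$. For every $k$, almost surely $\lambda_k(n)/n\to\gamma_k$.
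\item For every $k$, the vector
\[\left(\frac{\lambda_i(n)-\gamma_in}{\sqrt n}\right)_{i=1}^k\]
converges in distribution to a centered Gaussian vector with a positive definite covariance matrix.
\end{enumerate}
\end{theorem}

Condition \eqref{cond} is necessary: if it fails, then $N_n$ is zero or has a single Jordan block.

Kirillov~\cite{Kirillov} asked for the typical Jordan form of a large triangular matrix over $\F_q$. For uniform entries, Borodin~\cite{Borodin1,Borodin2} proved the law of large numbers and the central limit theorem, with $\gamma_k=(1-q^{-1})q^{1-k}$. Bufetov and Petrov~\cite{BP} extended the law of large numbers to other measures that are invariant under triangular conjugation. These proofs use that the Jordan types form an explicit Markov chain, a structure that is not available for general entries.

The other end of the partition was studied more recently. For uniform entries, Van Peski~\cite{VP} showed that the number of Jordan blocks is $\log_qn$ up to fluctuations of constant order, and he found the joint limit law of the coranks of the first powers of $N_n$. M\'esz\'aros~\cite{M} proved that the same family of laws describes the $p$-parts of the cokernels of triangular matrices with general integer entries, using the rescaled moment method of Nguyen and Van Peski~\cite{NVP}. See also~\cite{Mpers}. These results do not reach the largest blocks, and we know of no earlier version of Theorem~\ref{main} for non-uniform i.i.d.\ entries over a finite field.

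One special case of Theorem~\ref{main} is combinatorial. Suppose that $\xi$ is real and has no atom other than $0$. By a theorem of Gansner~\cite{Gansner}, $\lambda_1(n)+\dots+\lambda_k(n)$ is then the largest number of vertices covered by $k$ disjoint paths in the Barak--Erd\H{o}s random acyclic graph. For $k=1$, the central limit theorem for this quantity is known~\cite{FK}, and already $\gamma_1$ is a complicated function of the edge probability~\cite{MR}.

Although we have no formula for $\gamma_k$, we can describe its decay. Let $L_n$ be the $n\times n$ lower triangular matrix with independent copies of $\xi$ in all positions on or below the diagonal. Note that $L_n$ is distributed as $N_{n+1}$ without its first row and last column.

\begin{theorem}\label{finite}
Let $\F=\F_q$, and assume that the support of $\xi$ generates the additive group of $\F_q$. Then there is a $\theta<1$ such that
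\[\gamma_k=\chi_0\,q^{1-k}\left(1+O(\theta^k)\right),\qquad\text{where}\quad \chi_0=\lim_{n\to\infty}\E|\{v\in\F_q^n: v_1\ne0,\ L_nv=0\}|\in(0,\infty).\]
\end{theorem}

For prime $q$, the assumption follows from \eqref{cond}, and $\chi_0$ is the constant through which the limit laws of~\cite{M} depend on $\xi$. It is computed for $q=2$ in \cite[Lemma 3]{M}, and it exceeds $1/2$ when $\PP(\xi=0)>1/2$. So the values of Borodin's constants are not universal, but their limiting ratio is.

In characteristic zero the decay is much faster. Put
\[\alpha=\PP(\xi=0)\qquad\text{and}\qquad\rho=\max_{a\in\F}\PP(\xi=a).\]

\begin{theorem}\label{rational}
Let $\F=\Q$, and assume that $\xi$ is integer valued.
\begin{enumerate}[(a)]
\item As $k\to\infty$, we have $\gamma_{k+1}/\gamma_k\to0$ and
\[-\frac{k^2}2\log\frac1\alpha-O(k)\le\log\gamma_k\le-\frac{k^2}2\log\frac1\rho+O(k\log k).\]
\item There are $C<\infty$ and $\theta<1$ such that for all $n$ and $k$, the law of $\lambda_k(n)$ is within total variation distance $C\theta^k(1+\gamma_kn)$ of the Poisson distribution with mean $\gamma_kn$.
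\end{enumerate}
\end{theorem}

This gives the fluctuations of the rank over $\Q$. Let $b_n$ be the corank of $L_n$ over $\Q$, that is, the rank of the free part of $\cok(L_n)=\Z^n/\Z^nL_n$.

\begin{corollary}\label{rank}
In the setting of Theorem~\ref{rational},
\[\lim_{n\to\infty}\ \sup_{k\ge0}\left|\PP(b_n<k)-\exp(-\gamma_{k+1}n)\right|=0.\]
There are integers $k_n$ of order $\sqrt{\log n}$ such that $\PP(b_n\in\{k_n-1,k_n\})\to1$. If $\alpha=\rho$, then
\[k_n=\sqrt{\frac{2\log n}{\log(1/\alpha)}}+O(\log\log n).\]
\end{corollary}

For example, a uniform triangular $0/1$ matrix has corank about $\sqrt{2\log_2n}$ over $\Q$. The theorem of~\cite{M} counts the free part together with the $p$-torsion, and Corollary~\ref{rank} determines the contribution of the free part.

Our next theorem covers all the blocks between the largest ones and those of bounded size. Here the fluctuations depend on $\xi$ only through the means.

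\begin{theorem}\label{meso}
In the setting of Theorem~\ref{finite} or Theorem~\ref{rational}, fix $r$, and let $k_1<\dots<k_r$ depend on $n$ so that $k_1\to\infty$ and $\gamma_{k_r}n\to\infty$. Then
\[\left(\frac{\lambda_{k_i}(n)-\gamma_{k_i}n}{\sqrt{\gamma_{k_i}n}}\right)_{i=1}^r\]
converges in distribution to a vector of independent standard Gaussians.
\end{theorem}

In these two settings, therefore, every block whose expected size tends to infinity is asymptotically normal. Over $\Q$, the remaining blocks are described by Theorem~\ref{rational}(b). Over $\F_q$, we do not treat the blocks of bounded size.

Our method also applies to the largest cyclic factors of the groups considered in~\cite{M}.

\begin{theorem}\label{padic}
Let $p$ be a prime. In place of \eqref{cond}, assume that $\xi$ is integer valued, that $0<\PP(p\mid\xi)<1$, and that $\ord_p\xi$ is bounded. Write the Sylow $p$-subgroup of $\cok(L_n)$ as $\bigoplus_i\Z/p^{\lambda_i(n)}\Z$, with decreasing exponents. Then the conclusions of Theorem~\ref{main} hold, except that $\sum_k\gamma_k=\E\ord_p\xi$.
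\end{theorem}

The main step is Lemma~\ref{glue}. If two triangular matrices are joined by a random rectangular block, then their Jordan types are added coordinatewise, up to an error of constant order in each coordinate. The bound depends neither on the two matrices nor on the coordinate. The passage from such an approximate additivity to a central limit theorem is classical.

The constants $\gamma_k$ play the role of Lyapunov exponents. Their strict monotonicity is an analogue of the simplicity of the Lyapunov spectrum~\cite{GR}, and Gaussian limits for products of invariant $p$-adic matrices of fixed size were proved in~\cite{VPprod,Shen}. For Theorem~\ref{rational}, we also need a Littlewood--Offord estimate for kernel vectors. Its proof combines the sumset argument of Hal\'asz~\cite{Halasz} with counting modulo a large prime, in the spirit of~\cite{FJLS,CMMM}.

Below, the constants $C<\infty$, $c>0$ and $\theta\in(0,1)$ may change from line to line. Unless indicated otherwise, they depend only on the distribution of the entries.

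\section{Preliminaries on modules}

Let $\OO$ be a discrete valuation ring with uniformizer $\varpi$ and valuation $\ord$. An $\OO$-module $G$ of finite length $\ell(G)$ is isomorphic to $\bigoplus_i\OO/\varpi^{\lambda_i(G)}$ for a unique partition $(\lambda_i(G))$, called its type. For $k\ge0$, we set
\[T_k(G)=\sum_{i>k}\lambda_i(G).\]
For a nonsingular $a\times a$ matrix $A$, we write $\lambda_i(A)$ and $T_k(A)$ for these invariants of $\cok A=\OO^a/\OO^aA$.

Let $M$ be an infinite lower triangular matrix over $\OO$ with independent entries. The diagonal entries are copies of a random variable $\delta$, and those below the diagonal are copies of $\xi$. We assume that for some integers $1\le d\le D$,
\begin{equation}\label{H}
\PP(\ord\delta\le D)=1,\quad\PP(\ord\delta=d)>0,\quad\PP(\ord\xi=0)>0,\quad\PP(\ord\xi\ge d)>0.
\end{equation}
In this setting, $\rho<1$ is the largest probability that $\xi$ gives to a residue class modulo $\varpi$. Let $M_n$ be the top left $n\times n$ corner of $M$.

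\begin{theorem}\label{general}
Under \eqref{H}, the conclusions of Theorem~\ref{main} hold for $\lambda_k(n)=\lambda_k(M_n)$, except that $\sum_k\gamma_k=\E\ord\delta$.
\end{theorem}

Take $\OO=\F[[t]]$ and $\delta=t$. The type of $\cok(tI+N_n)$ is the Jordan type of $N_n$, so we obtain Theorem~\ref{main}. Taking $\OO=\Z_p$ and $M_n=L_n$, we obtain Theorem~\ref{padic}.

\begin{lemma}\label{variational}
We have $T_k(G)=\min\ell(G/\langle f_1,\dots,f_k\rangle)$, where the minimum is over $f_1,\dots,f_k\in G$.
\end{lemma}
\begin{proof}
Generators of the $k$ largest cyclic summands give a quotient of length $T_k(G)$. Conversely, let $h=\lambda_{k+1}(G)$. The module $G/\varpi^hG$ has length $kh+T_k(G)$, and $k$ of its elements generate a submodule of length at most $kh$.
\end{proof}

We call a square lower triangular matrix \emph{admissible} if its diagonal entries have valuation at most $D$. The next lemma is a version of Odlyzko's lemma~\cite{Odlyzko} for modules.

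\begin{lemma}\label{anti}
Let $A$ be an admissible $a\times a$ matrix, and let $\varphi:\cok A\to H$ be a surjective homomorphism. If the coordinates of $x\in\OO^a$ are independent copies of $\xi$, then
\[\PP(\varphi(x)=h)\le\rho^{\ell(H)/D}\quad\text{for all }h\in H.\]
\end{lemma}
\begin{proof}
Let $H_i$ be generated by $\varphi(e_1),\dots,\varphi(e_i)$, where $e_1,\dots,e_a$ is the standard basis. The $i$th row of $A$ shows that the cyclic module $H_i/H_{i-1}$ is annihilated by $A_{ii}$, so it has length at most $D$. Hence $H_i\ne H_{i-1}$ for at least $\ell(H)/D$ indices $i$.

If $\varphi(x)=h$, then $\sum_{j\ge i}x_j\varphi(e_j)\equiv h$ modulo $H_{i-1}$ for every $i$. When $H_i\neq H_{i-1}$, this congruence and the values of $x_{i+1},\dots,x_a$ leave at most one possibility for $x_i$ modulo $\varpi$. We conclude by revealing the coordinates in the order $x_a,\dots,x_1$.
\end{proof}

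\section{The largest blocks}

In this section, we prove Theorem~\ref{general}.

\begin{lemma}\label{glue}
Let $A$ and $B$ be deterministic admissible matrices of sizes $a$ and $b$. Let $X$ be a $b\times a$ matrix of independent copies of $\xi$, and put
\[S=\begin{pmatrix}A&0\\X&B\end{pmatrix},\qquad\Delta_k=T_k(S)-T_k(A)-T_k(B).\]
Then $\Delta_k\ge0$ and $\E\exp(c\Delta_k)\le C$ for all $k\ge0$, where $c$ and $C$ depend only on $\rho$ and $D$.
\end{lemma}
\begin{proof}
The first $a$ basis vectors generate a submodule of $\cok S$ isomorphic to $\cok A$, with quotient $\cok B$. Thus, for a submodule $F$ of $\cok S$ with image $\overline F$ in $\cok B$,
\begin{equation}\label{lengths}
\ell(\cok S/F)=\ell\big(\cok A/(F\cap\cok A)\big)+\ell(\cok B/\overline F).
\end{equation}
If $F$ is generated by $k$ elements, then so are $\overline F$ and $F\cap\cok A$. By Lemma~\ref{variational}, $\Delta_k\ge0$.

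For the upper bound, let $l=\min(k,b)$. Choose $U,V\in\mathrm{GL}_b(\OO)$ with $UB=\diag(\varpi^{\nu_1},\dots,\varpi^{\nu_b})V$ and $\nu_1\ge\dots\ge\nu_b$. Let $v_i$ be the $i$th row of $V$, and let $f_i=(0,v_i)\in\cok S$. The quotient of $\cok B$ by $v_1,\dots,v_l$ has length $T_k(B)$. The $i$th row of $U\begin{pmatrix}X&B\end{pmatrix}$ vanishes in $\cok S$, so the $i$th row of $UX$, viewed in $\cok A$, lies in $\langle f_i\rangle$.

Let $P$ consist of the first $l$ rows of $U$. It has rank $l$ modulo $\varpi$, so there is a set $I$ of $l$ columns for which $P_I\in\mathrm{GL}_l(\OO)$. Condition on the rows of $X$ outside $I$. The rows of $PX$ generate the same module as the rows $z_1,\dots,z_l$ of $P_I^{-1}PX$. The latter are deterministic translates of the rows of $X$ indexed by $I$, so they are independent.

Put $G_i=\cok A/\langle z_1,\dots,z_i\rangle$. We apply \eqref{lengths} to the submodule generated by $f_1,\dots,f_l$ and by $k-l$ optimally chosen elements of $\cok A$. This gives $T_k(S)\le T_k(B)+T_{k-l}(G_l)$, that is,
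\[\Delta_k\le\sum_{i=1}^lY_i,\qquad\text{where }Y_i=T_{k-i}(G_i)-T_{k-i+1}(G_{i-1}).\]

Fix $i$, condition also on $z_1,\dots,z_{i-1}$, and let $r=k-i+1$. Write $G_{i-1}=\bigoplus_j\OO/\varpi^{\eta_j}$ with $\eta_1\ge\eta_2\ge\cdots$, and let $\zeta_j$ be the coordinates of $z_i$ in this decomposition. For $j\le r$, take the quotient of $G_i$ by the generators of the first $r$ summands other than the $j$th one. Its length is at most $\ell(\OO/(\varpi^{\eta_j},\zeta_j))+T_r(G_{i-1})$. Therefore,
\[Y_i\le\min_{j\le r}\ell\big(\OO/(\varpi^{\eta_j},\zeta_j)\big).\]
So for $s\ge1$, the event $Y_i\ge s$ requires that $\eta_r\ge s$ and that $z_i$ vanishes in the resulting quotient $(\OO/\varpi^s)^r$ of $\cok A$. By Lemma~\ref{anti}, it has conditional probability at most $\rho^{rs/D}$.

With $e^c=\rho^{-1/(2D)}$, the conditional expectation of $e^{cY_i}$ is at most
\[1+\sum_{s\ge1}e^{cs}\rho^{rs/D}\le1+C\rho^{r/(2D)}.\]
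The product of these bounds over all $r\ge1$ is finite.
\end{proof}

Write $T_k(n)=T_k(M_n)$. By Lemma~\ref{glue}, $\E T_k(n)$ is superadditive in $n$, and $\E T_k(n)+C$ is subadditive. By Fekete's lemma, there are constants $\Gamma_k$ such that
\begin{equation}\label{mean}
\Gamma_kn-C\le\E T_k(n)\le\Gamma_kn\qquad\text{for all }n\text{ and }k.
\end{equation}
We define $\gamma_k=\Gamma_{k-1}-\Gamma_k$. Since $\lambda_k=T_{k-1}-T_k$, we get $|\E\lambda_k(n)-\gamma_kn|\le C$, and hence $\gamma_1\ge\gamma_2\ge\dots\ge0$. Moreover, $T_k(k)=0$ gives $\Gamma_k\le C/k$. Thus $\sum_k\gamma_k=\Gamma_0=\E\ord\delta$.

Let $\Phi$ be a finite linear combination of the invariants $T_j$, and let $\mu$ be the same combination of the $\Gamma_j$. For an interval $I$, let $\Phi(I)$ be the value of $\Phi$ on the principal submatrix of $M$ indexed by $I$, and put $\Phi(n)=\Phi(\{1,\dots,n\})$. In the rest of this section, constants may depend on $\Phi$. We write $\sd$ for the standard deviation.

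\begin{lemma}\label{clt}
There is a $\sigma\ge0$ such that $|\sd\Phi(n)-\sigma\sqrt n|\le C$ for all $n$, and $(\Phi(n)-\mu n)/\sqrt n$ converges in distribution to a centered Gaussian with variance $\sigma^2$.
\end{lemma}
\begin{proof}
We first show that if $I$ is divided into consecutive intervals $I_1,\dots,I_r$, then
\begin{equation}\label{merge}
\sd\Big(\Phi(I)-\sum_{i=1}^r\Phi(I_i)\Big)\le C\sqrt r.
\end{equation}
Merge neighboring intervals in pairs, and repeat until one interval remains. In round $h$, there are at most $r/2^{h-1}$ merges. By Lemma~\ref{glue}, each of them changes the sum by a random variable with bounded second moment. Within a round, these variables depend on disjoint principal submatrices, so they are independent. Summing the standard deviations over the rounds, we get \eqref{merge}.

Now fix $m$, and divide $\{1,\dots,n\}$ into intervals of length $m$ and a shorter remainder. By \eqref{merge}, every limit point of $\sd\Phi(n)/\sqrt n$ is within $C/\sqrt m$ of $\sd\Phi(m)/\sqrt m$. As $m$ is arbitrary, the limit $\sigma$ exists and satisfies the stated bound. By \eqref{mean} and \eqref{merge}, $(\Phi(n)-\mu n)/\sqrt n$ is within $C/\sqrt m+o(1)$ in $L^2$ of a normalized sum of i.i.d.\ centered copies of $\Phi(m)$. Apply the central limit theorem to this sum, and then let $m\to\infty$.
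\end{proof}

To exclude degeneracies, we plant a submatrix of known type.

\begin{lemma}\label{test}
For all $j,L\ge1$, with positive probability $\cok M_{jL}\cong(\OO/\varpi^{dL})^j$.
\end{lemma}
\begin{proof}
By \eqref{H}, the following event has positive probability: the diagonal entries have valuation $d$, the entries on the $j$th subdiagonal are units, and all other entries are divisible by $\varpi^d$. On this event, $M_{jL}=\varpi^dU+S$, where $U$ is lower triangular and invertible over $\OO$, and $S$ is the part on the $j$th subdiagonal.

The rows of $M_{jL}$ generate the same module as those of $\varpi^dI+U^{-1}S$. Since $(U^{-1}S)^L=0$, the cokernel is annihilated by $\varpi^{dL}$. It is generated by $j$ elements, because $S$ has corank $j$ modulo $\varpi$. Its length is $\ord\det M_{jL}=jdL$. These three facts determine its type.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Phi=\sum_ic_i\lambda_i$, where only finitely many $c_i$ are nonzero. If $\sup_n\E|\Phi(n)-\mu n|<\infty$, then all $c_i$ are zero.
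\end{lemma}
\begin{proof}
Fix $j$ and $L$, and let $m=jL$. Divide $\{1,\dots,rm\}$ into $r$ intervals of length $m$. Call one of them good if the cokernel of its principal submatrix is $(\OO/\varpi^{dL})^j$. Choose one of the intervals uniformly at random, and condition on it being good. Let $\PP^*$ be the resulting law of $M_{rm}$.

The density of $\PP^*$ with respect to the original law is the number of good intervals divided by its expectation. This number is binomial, with a positive success probability by Lemma~\ref{test}. So the total variation distance of the two laws tends to $0$ as $r\to\infty$.

Given the chosen interval, all entries outside its principal submatrix keep their original distribution. We apply Lemma~\ref{glue} at both ends of the interval, and the hypothesis to the two intervals on either side of it. With $u=dL(c_1+\dots+c_j)-\mu jL$, this gives
\[\E^*|\Phi(rm)-\mu rm-u|\le C,\qquad\text{while}\qquad\E|\Phi(rm)-\mu rm|\le C.\]
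Here $C$ does not depend on $j$, $L$ or $r$. By Markov's inequality and the closeness of the two laws, $|u|\le8C$.

Letting $L\to\infty$, we get $d(c_1+\dots+c_j)=\mu j$ for all $j$. The left hand side is bounded in $j$, so $\mu=0$, and then all $c_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The sequence $T_k(n)$ is nondecreasing in $n$ by Lemma~\ref{glue}, and its variance is $O(n)$ by Lemma~\ref{clt}. Chebyshev's inequality along the squares shows that $T_k(n)/n\to\Gamma_k$ almost surely. This completes part (a).

Suppose that $\gamma_k=\gamma_{k+1}$. Then $\Phi=\lambda_k-\lambda_{k+1}$ is nonnegative and has bounded expectation by \eqref{mean}, contradicting Lemma~\ref{rigid}. So the $\gamma_k$ are strictly decreasing, and in particular they are positive.

The joint convergence in (b) follows from Lemma~\ref{clt} and the Cram\'er--Wold theorem. If the limiting covariance matrix were singular, then some nontrivial combination $\Phi$ of $\lambda_1,\dots,\lambda_k$ would have $\sigma=0$. By Lemma~\ref{clt} and \eqref{mean}, $\Phi(n)-\mu n$ would be bounded in $L^2$, again contradicting Lemma~\ref{rigid}.
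\end{proof}

\section{Adding one row}

From now on, we work with the Jordan type of $N_n$. We draw it as a Young diagram with rows $\lambda_1(n),\lambda_2(n),\dots$. Let $K_n=\{v\in\F^n:N_nv=0\}$. Then $\dim K_n$ is the number of Jordan blocks. The matrix $N_{n+1}$ is obtained by adding a row $(x,0)$ and a zero column, where $x\in\F^n$ has i.i.d.\ coordinates.

For a subspace $H$ of $\F^n$, we write $x\perp H$ if $x\cdot y=0$ for all $y\in H$, and we let $g(H)=\PP(x\perp H)$. The condition $x\perp H$ determines $\dim H$ coordinates of $x$ in terms of the others, so
\[g(H)\le\rho^{\dim H}.\]
If $\lambda_j(n)\ge1$, we define
\[H_j(n)=K_n\cap\im N_n^{\lambda_j(n)-1}.\]
Its dimension is the number of blocks of size at least $\lambda_j(n)$. This number is at least $j$, with equality when $\lambda_j(n)>\lambda_{j+1}(n)$. The following growth rule goes back to~\cite{Kirillov,Borodin2}.

\begin{lemma}\label{growth}
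The diagram of $N_{n+1}$ is obtained from that of $N_n$ by adding one box. The new box lies below row $j$ if and only if $\lambda_j(n)\ge1$ and $x\perp H_j(n)$.
\end{lemma}
\begin{proof}
The number of boxes in the first $h$ columns is $\dim\ker N_n^h$. The last row of $N_{n+1}^h$ is $(xN_n^{h-1},0)$. So this number increases by one if $x$ is orthogonal to $N_n^{h-1}\ker N_n^h=K_n\cap\im N_n^{h-1}$, and it is unchanged otherwise. These subspaces decrease with $h$, so exactly one box is added. It lies below row $j$ if and only if it lies in the first $\lambda_j(n)$ columns.
\end{proof}

For $j\ge1$, let $g_j(n)=g(H_j(n))$ if $\lambda_j(n)\ge1$, and let $g_j(n)=0$ otherwise. Then
\begin{equation}\label{rate}
\E[T_j(n+1)-T_j(n)\mid N_n]=g_j(n)\le\rho^j\qquad\text{and}\qquad\Gamma_j=\lim_{n\to\infty}\frac1n\sum_{i<n}\E g_j(i).
\end{equation}

The \emph{age} of a nonzero vector $y\in\F^n$ is $n+1-\min\{i:y_i\ne0\}$. For $w\le n$, let $K_n^w$ be the set of vectors of $K_n$ that are supported on the last $w$ coordinates. We identify it with the kernel of the bottom right $w\times w$ corner of $N_n$.

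We say that $\xi$ \emph{has local majorants} if the following holds for all large $j$. There are an integer $w\ge1$ and a nonnegative function $\bar g$ of a $w\times w$ matrix such that, writing $\bar g(i)$ for its value on the bottom right corner of $N_i$, we have for all $i\ge w$,
\begin{equation}\label{major}
w(\rho^j+\sup\bar g)\le C\theta^j,\qquad\E\bar g(i)\le(1+C\theta^j)\Gamma_j,\qquad\E\big(g_j(i)-\bar g(i)\big)_+\le C\theta^j\Gamma_j.
\end{equation}

\begin{lemma}\label{compensator}
If $\xi$ has local majorants, then for all large $j$ and all $n$,
\[\E\Big(\sum_{i<n}g_j(i)-\Gamma_jn\Big)^2\le C(1+\theta^j\Gamma_jn).\]
\end{lemma}
\begin{proof}
Let $\bar\gamma=\E\bar g(w)$, and set $\bar g(i)=\bar\gamma$ for $i<w$. The variables $\bar g(i)$ and $\bar g(i')$ are independent when $|i-i'|\ge w$. So by \eqref{major},
\[\E\Big(\sum_{i<n}(\bar g(i)-\bar\gamma)\Big)^2\le2nw\,\bar\gamma\sup\bar g\le C\theta^j\Gamma_jn.\]
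It remains to bound the sum of the variables $u_i=g_j(i)-\Gamma_j-(\bar g(i)-\bar\gamma)$. By Lemma~\ref{glue} and \eqref{mean},
\[\E\Big[\sum_{i\le i'<n}g_j(i')\,\Big|\,N_i\Big]=\E[T_j(n)-T_j(i)\mid N_i]=\Gamma_j(n-i)+O(1),\]
uniformly in $j$ and $N_i$. Moreover, $\bar g(i')$ is independent of $N_i$ for $i'\ge i+w$, and $w\sup\bar g\le C$. Hence
\begin{equation}\label{future}
\Big|\E\Big[\sum_{i\le i'<n}u_{i'}\,\Big|\,N_i\Big]\Big|\le C.
\end{equation}
Since $u_i$ is a function of $N_i$, it follows that
\[\E\Big(\sum_{i<n}u_i\Big)^2\le2\sum_{i<n}\E\Big[u_i\sum_{i\le i'<n}u_{i'}\Big]\le C\sum_{i<n}\E|u_i|.\]
Finally, $|u_i|=2(u_i)_+-u_i$. By \eqref{future}, $|\E\sum_{i<n}u_i|\le C$. By \eqref{major}, $\E(u_i)_+\le C\theta^j\Gamma_j$ for $i\ge w$, and the terms with $i<w$ contribute at most $w\rho^j\le C$ in total.
\end{proof}

\begin{lemma}\label{reduction}
If $\xi$ has local majorants and $\Gamma_{k-1}\le C\gamma_k$ for all $k$, then the conclusion of Theorem~\ref{meso} holds.
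\end{lemma}
\begin{proof}
Let $p_k(i)=g_{k-1}(i)-g_k(i)\le\rho^{k-1}$ be the conditional probability that the next box goes to row $k$. By Lemma~\ref{compensator}, if $k\to\infty$ and $\gamma_kn\to\infty$, then
\[\sum_{i<n}p_k(i)=\gamma_kn+o(\sqrt{\gamma_kn})\quad\text{in }L^2.\]
The process $\lambda_k(n)-\sum_{i<n}p_k(i)$ is a martingale with increments bounded by $1$. Its predictable variance $\sum_ip_k(i)(1-p_k(i))$ is $(1+o(1))\gamma_kn$ in probability. For $k<k'$, the predictable covariance of two such martingales is $-\sum_ip_k(i)p_{k'}(i)$. Its expected absolute value is at most $\rho^{k-1}(\gamma_{k'}n+C)=o(n\sqrt{\gamma_k\gamma_{k'}})$.

A martingale array with uniformly vanishing increments, whose predictable variance converges in probability to a constant, is asymptotically normal \cite[Corollary 3.1]{HH}. We apply this to linear combinations of the normalized martingales.
\end{proof}

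The next two sections verify the hypotheses of Lemma~\ref{reduction} in the two cases of Theorem~\ref{meso}.

\section{Finite fields}

In this section, we work in the setting of Theorem~\ref{finite}. Fix a nontrivial additive character $\omega$ of $\F_q$, and put $\widehat\xi(y)=\E\,\omega(x\cdot y)$ for $y\in\F_q^n$. For every subspace $H$,
\begin{equation}\label{fourier}
|H|\,g(H)=\sum_{y\in H}\widehat\xi(y).
\end{equation}
The support of $\xi$ contains $0$ and generates $\F_q$. Thus $|\widehat\xi(y)|\le e^{-cs}$ if $y$ has $s$ nonzero coordinates.

For prime $q$, the existence and positivity of $\chi_0$ were proved in \cite[Lemma 2]{M}. We need a rate of convergence, so we give a separate argument.

\begin{lemma}\label{chi}
There is a $\chi\in(0,\infty)$ such that $\E\big[|K_w|\,g(K_w)\big]=\chi+O(\theta^w)$. We have $\chi_0=(q-1)\chi/q$. Moreover, for all $n\ge w$,
\[\E\sum_{y\in K_n\setminus K_n^w}|\widehat\xi(y)|\le C\theta^w.\]
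\end{lemma}
\begin{proof}
Let $\kappa_m$ be the expected number of $y\in K_m$ with $y_1\ne0$, and let $\beta_m$ be the expected sum of $|\widehat\xi(y)|$ over these vectors. For every $n\ge m$, the same two numbers describe the vectors of age $m$ in $K_n$. In particular, $\E|K_n|=1+\kappa_1+\dots+\kappa_n$.

We have $|K_{n+1}|=q|K_n|$ if $x\perp K_n$, and $|K_{n+1}|=|K_n|$ otherwise. Together with \eqref{fourier}, this gives
\begin{equation}\label{recursion}
\kappa_{n+1}=(q-1)\,\E\big[|K_n|\,g(K_n)\big]\le(q-1)\Big(1+\sum_{m\le n}\beta_m\Big).
\end{equation}
A fixed $y$ with $y_1\neq0$ lies in $K_m$ with probability at most $\rho^{m-1}$. For a small enough $\varepsilon>0$, the vectors with at most $\varepsilon m$ nonzero coordinates therefore contribute at most $C\theta^m$ to $\beta_m$. The other vectors contribute at most $e^{-c\varepsilon m}\kappa_m$. So $\beta_m\le C\theta^m(1+\kappa_m)$.

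By \eqref{recursion}, the quantity $1+\sum_{m\le n}\beta_m$ is multiplied by at most $1+C\theta^n$ when $n$ increases by one. Hence it is bounded, and $\beta_m\le C\theta^m$. This proves the last statement. Sorting the terms of \eqref{fourier} by age, we also obtain the first statement, with some $\chi\ge0$.

If $\chi=0$, then $\kappa_n=O(\theta^n)$ and $\E|K_n|$ is bounded. This is impossible, since $\dim K_n\to\infty$ almost surely by Theorem~\ref{main}. Finally, $\kappa_{n+1}=q\,\E|\{v:v_1\ne0,\ L_nv=0\}|$, so \eqref{recursion} identifies $\chi_0$.
\end{proof}

\begin{lemma}\label{young}
Assume that $\lambda_j(n)\ge1$, and that the last $w$ boxes were all added above row $j$. Then $K_n^w\subseteq H_j(n)$.
\end{lemma}
\begin{proof}
Let $h=\lambda_j(n)-1$. None of the last $w$ boxes lies in the first $h$ columns, so $\F^n/\im N_n^h$ and $\F^{n-w}/\im N_{n-w}^h$ have the same dimension. The projection to the first $n-w$ coordinates induces a surjection between these two spaces, which must be a bijection. Thus every vector supported on the last $w$ coordinates lies in $\im N_n^h$.
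\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}, and of Theorem~\ref{meso} over $\F_q$]
Choose $0<\varepsilon<1$ with $q^\varepsilon\rho<1$, and let $w=\lfloor\varepsilon j\rfloor$. For $i\ge w$, define
\[\bar g(i)=q^{-j}|K_i^w|\,g(K_i^w)\le q^{w-j},\qquad R_i=\sum_{y\in K_i\setminus K_i^w}|\widehat\xi(y)|.\]
Let $\mathcal B_i$ be the event that one of the last $w$ boxes of the diagram of $N_i$ was added in row $j$ or below. By \eqref{rate}, $\PP(\mathcal B_i)\le w\rho^{j-1}$.

If $\lambda_j(i)\ge1$, choose a $j$-dimensional subspace $H$ of $H_j(i)$. Outside $\mathcal B_i$, Lemma~\ref{young} allows us to choose it to contain $K_i^w$. By \eqref{fourier},
\[|g(H)-\bar g(i)|\le q^{-j}\big(R_i+q^w\mathbf 1_{\mathcal B_i}\big).\]
By Lemma~\ref{chi}, the right hand side has expectation at most $C\theta^jq^{-j}$. We have $g_j(i)\le g(H)$, and $g_j(i)=0$ if $\lambda_j(i)=0$. Therefore,
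\begin{equation}\label{onesided}
\E\big(g_j(i)-\bar g(i)\big)_+\le C\theta^jq^{-j}.
\end{equation}
When $\lambda_j(i)>\lambda_{j+1}(i)$, we have $g_j(i)=g(H)$. By Theorem~\ref{main}, the probability of this event tends to $1$ as $i\to\infty$. So \eqref{rate} and Lemma~\ref{chi} give
\[\Gamma_j=\E\bar g(w)+O(\theta^jq^{-j})=\chi q^{-j}\big(1+O(\theta^j)\big).\]
It follows that $\gamma_k=\Gamma_{k-1}-\Gamma_k=\chi_0q^{1-k}(1+O(\theta^k))$, and that $\Gamma_{k-1}\le C\gamma_k$. The last two displays also give \eqref{major}, so Lemma~\ref{reduction} applies.
\end{proof}

\section{The rational numbers}

In this section, $\xi$ is integer valued and $\F=\Q$. Fix an integer $a\ne0$ with $\PP(\xi=a)>0$, and let $\beta=\min(\alpha,\PP(\xi=a))$. If the prime $p$ does not divide $a$, then $\xi$ gives probability at most $1-\beta$ to each residue class modulo $p$.

For a vector $v$ over $\Q$ or $\F_p$, let $\tau(v)=\max_h\PP(x\cdot v=h)$, and let $v_{\le i}$ consist of its first $i$ coordinates. Deleting coordinates cannot decrease $\tau$. We first show that $\tau(v)$ is very small for all old kernel vectors.

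\begin{lemma}\label{modp}
For every large $w$, there is a prime $p\ge e^{c\sqrt w}$ such that with probability at least $1-e^{-cw}$, every $v\in\F_p^w$ with $v_1\neq0$ and $N_wv=0$ satisfies $\tau(v)\le4/p$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$ be small, and choose a prime $p$ with $e^{\varepsilon\sqrt w}\le p\le4e^{\varepsilon\sqrt w}$. For large $w$, it does not divide $a$. For $y\in\F_p$,
\[\big|\E e^{2\pi i\xi y/p}\big|\le1-2\beta+2\beta|\cos(\pi ay/p)|\le1-\beta\sin^2(\pi ay/p).\]
By Fourier inversion, a vector $v$ of any length satisfies
\[\tau(v)\le\psi(v):=\frac1p\sum_{u\in\F_p}\prod_i\big(1-\beta\sin^2(\pi uv_i/p)\big).\]
Note that $1/p\le\psi(v)\le1$. Let $\mu_v$ be the probability measure on $\F_p$ proportional to the terms of this sum. Then $\mu_v(u)\le1/(p\psi(v))$ for all $u$. Put $d_v(y)=\sum_u\mu_v(u)\sin^2(\pi uy/p)$. Appending a coordinate $y$ to $v$ multiplies $\psi$ by $1-\beta d_v(y)$.

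Let $r=\lceil8/\beta\rceil$, $\eta=1/(4r^2)$ and $S(v)=\{y:d_v(y)\le\eta\}$. We claim that
\begin{equation}\label{gain}
|S(v)|\,\tau(v)\le1-\beta/2\qquad\text{whenever }v\ne0\text{ and }\psi(v)>4/p.
\end{equation}
Indeed, $|\sin|$ is subadditive, so every $y$ in the $r$-fold sumset of $S(v)$ has $d_v(y)\le1/4$. For such a $y$, we have $\sum_u\mu_v(u)\cos(2\pi uy/p)\ge1/2$. By Parseval's identity, the sumset has at most $4p\sum_u\mu_v(u)^2\le4/\psi(v)<p$ elements. The Cauchy--Davenport theorem gives $|S(v)|\le1+4/(r\psi(v))$. Hence $|S(v)|\tau(v)\le\tau(v)+4/r\le1-\beta/2$, which is \eqref{gain}.

Now consider the vectors $v\in\F_p^w$ with $v_1\ne0$ and $\psi(v)>4/p$. All their prefixes satisfy the hypotheses of \eqref{gain}. Since the rows are independent,
\[\PP(N_wv=0)\le\prod_{i=1}^{w-1}\tau(v_{\le i}).\]
Let $J(v)$ be the set of $i<w$ with $v_{i+1}\notin S(v_{\le i})$. At each of these steps, $\psi$ is multiplied by at most $1-\beta\eta$, so $|J(v)|\le(\log p)/(\beta\eta)$.

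Fix $J$, and sum the product above over the vectors with $J(v)=J$, in the order $v_w,\dots,v_1$. An index $i\notin J$ contributes a factor at most $1-\beta/2$ by \eqref{gain}. An index $i\in J$ contributes a factor at most $p$, and so does the choice of $v_1$. Summing over $J$, we find that the expected number of these vectors in the kernel is at most
\[(1-\beta/2)^w(2pw)^{C\log p},\]
where $C$ depends only on $\beta$. If $\varepsilon$ is small enough, this is at most $e^{-cw}$ for large $w$.
\end{proof}

A rational vector can become younger when it is reduced modulo $p$. The next proof handles this by using the valuations of its coordinates.

\begin{lemma}\label{old}
For all $n\ge w$, with the convention that an empty supremum is $0$,
\[\E\sup_{v\in K_n\setminus K_n^w}\tau(v)\le\varepsilon(w):=C\exp(-cw^{1/3}).\]
\end{lemma}
\begin{proof}
By summing over the possible ages $m>w$, it is enough to show that for large $m$,
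\begin{equation}\label{agem}
\E\sup\{\tau(v):v\in K_m,\ v_1\ne0\}\le C\exp(-cm^{1/3}).
\end{equation}
Let $l=\lceil m^{2/3}\rceil$, and let $p$ be the prime given by Lemma~\ref{modp} for the size $l$. With probability at least $1-me^{-cl}$, the conclusion of that lemma holds for all principal submatrices of $N_m$ on $l$ consecutive indices. Assume that this happens, and let $v\in K_m$ with $v_1\ne0$.

Let $1=i_1<\dots<i_r$ be the indices at which $\ord_pv_i$ is smaller than at all earlier indices, and put $i_{r+1}=m+1$. Suppose first that $i_{s+1}-i_s\ge l$ for some $s$. Rescale $v$ so that $\ord_pv_{i_s}=0$. The earlier coordinates have positive valuation, and the next $l-1$ coordinates have nonnegative valuation. So the reduction of $(v_{i_s},\dots,v_{i_s+l-1})$ modulo $p$ lies in the kernel of the corresponding principal submatrix, and its first coordinate is nonzero. It follows that $\tau(v)\le4/p\le4\exp(-cm^{1/3})$.

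Otherwise, $r\ge m/l$. Condition on the coordinates of $x$ outside $\{i_1,\dots,i_r\}$, and reveal the others in the order $x_{i_r},\dots,x_{i_1}$. The valuations of the corresponding coordinates of $v$ are strictly increasing. So at each step, the equation $x\cdot v=h$ leaves at most one possibility for the next coordinate modulo $p$. Thus $\tau(v)\le(1-\beta)^{m/l}$, and \eqref{agem} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}, and of Theorem~\ref{meso} over $\Q$]
Let $P_j(m)=\PP(\dim K_m>j)$. This is the probability that $T_j(m)\ge1$, so by \eqref{mean},
\begin{equation}\label{Pj}
P_j(m)\le\Gamma_jm.
\end{equation}
Since $N_{j+1}=0$ with probability $\alpha^{j(j+1)/2}$, we get
\begin{equation}\label{lower}
\Gamma_j\ge\frac{\alpha^{j(j+1)/2}}{j+1}.
\end{equation}
Let $W=j^7$. By \eqref{lower}, we have $\varepsilon(w)\le\rho^j\Gamma_j$ for all $w\ge W$, provided that $j$ is large.

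For $i\ge w\ge W$, define
\[\bar g(i)=\begin{cases}0&\text{if }\dim K_i^w<j,\\ g(K_i^w)&\text{if }\dim K_i^w=j,\\ \rho^j&\text{if }\dim K_i^w>j.\end{cases}\]
If $\lambda_j(i)=0$ or $H_j(i)\subseteq K_i^w$, then $g_j(i)\le\bar g(i)$. Otherwise, $H_j(i)$ contains a vector $v\in K_i\setminus K_i^w$, and $g_j(i)\le\tau(v)$. By Lemma~\ref{old} and \eqref{rate},
\begin{equation}\label{Qmajor}
\E\big(g_j(i)-\bar g(i)\big)_+\le\rho^j\Gamma_j,\qquad\text{and hence}\qquad(1-\rho^j)\Gamma_j\le\E\bar g(w).
\end{equation}
The kernel grows by one dimension exactly when the new row is orthogonal to it, and otherwise its dimension is unchanged. Thus
\begin{equation}\label{Eg}
\E\bar g(w)=P_j(w+1)-P_j(w)+\rho^jP_j(w)\le P_j(w+1).
\end{equation}

We first take $w=W$. Considering the step at which the dimension grows from $j$ to $j+1$, and using \eqref{Pj}, we see that $P_j(W+1)\le W\rho^jP_{j-1}(W)\le W^2\rho^j\Gamma_{j-1}$. By \eqref{Qmajor} and \eqref{Eg},
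\begin{equation}\label{ratio}
\Gamma_j\le2j^{14}\rho^j\,\Gamma_{j-1}\qquad\text{for large }j.
\end{equation}
In particular, $\gamma_k=(1+O(\theta^k))\Gamma_{k-1}$. Part (a) follows from \eqref{lower} and by iterating \eqref{ratio}.

Next, let $m=\lfloor\rho^{-j/2}\rfloor$. We can choose $W\le w<m$ so that $P_j(w+1)-P_j(w)\le P_j(m)/(m-W)$. For this $w$, \eqref{Eg} and \eqref{Pj} give
\begin{equation}\label{sandwich}
\E\bar g(w)\le(1+C\theta^j)\frac{P_j(m)}m\le(1+C\theta^j)\Gamma_j.
\end{equation}
Since $w\sup\bar g\le w\rho^j\le\rho^{j/2}$, all the conditions in \eqref{major} hold. So Lemma~\ref{reduction} applies.

It remains to prove part (b). We may assume that $k$ is large, and we let $j=k-1$. Consider the first $\lfloor n/m\rfloor$ disjoint $m\times m$ diagonal blocks of $N_n$, and let $Z$ be the number of those that have corank greater than $j$. Then $Z$ is binomial with success probability $P_j(m)\le m\rho^j\le\rho^{j/2}$. By Lemma~\ref{glue}, $Z\le T_j(n)$. By \eqref{Qmajor} and \eqref{sandwich}, $P_j(m)/m=(1+O(\theta^j))\Gamma_j$. Using \eqref{mean} and \eqref{ratio}, we conclude that each of
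\[|\E Z-\gamma_kn|,\qquad\E(T_j(n)-Z),\qquad\E T_k(n)\]
is at most $C\theta^k(1+\gamma_kn)$. Since $\lambda_k(n)=T_j(n)-T_k(n)$, the same bound holds for $\PP(\lambda_k(n)\ne Z)$. The Poisson approximation of the binomial distribution completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rank}]
We may take $b_n=\dim K_{n+1}-1$, so $b_n<k$ if and only if $\lambda_{k+1}(n+1)=0$. As $|e^{-\gamma n}-e^{-\gamma(n+1)}|\le1/n$ for $\gamma\ge0$, it is enough to show that $\PP(\lambda_k(n)=0)-e^{-\gamma_kn}\to0$ uniformly in $k$.

Fix $A>0$. If $\gamma_kn\le A$, the difference is at most $C\theta^k(1+A)$ by Theorem~\ref{rational}(b). If $\gamma_kn>A$, we apply that result at time $\lceil A/\gamma_k\rceil$ and use that $\lambda_k$ is nondecreasing in time. This shows that both terms are at most $e^{-A}+C\theta^k(2+A)$. For each fixed $k$, both terms tend to $0$ by Theorem~\ref{main}. Choosing $A$ large, and then treating large and bounded $k$ separately, we obtain the uniform convergence.

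For large $n$, define $k=k_n$ by $\gamma_{k+1}\gamma_{k+2}\le n^{-2}<\gamma_k\gamma_{k+1}$. Since $\gamma_{k+1}/\gamma_k\to0$, we have $\gamma_kn\to\infty$ and $\gamma_{k+2}n\to0$. So $\PP(b_n\in\{k_n-1,k_n\})\to1$. The estimates on $k_n$ follow from $\gamma_{k+2}\le1/n\le\gamma_k$ and Theorem~\ref{rational}(a).
\end{proof}

\end{document}
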